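# Risk Sharing with Arbitrary Distortion Risk Measures: Sharp Universal Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a nonnegative loss should be shared among agents who use distortion risk measures, with no assumption on the shapes of their distortion functions. For any number of agents and any loss, the optimal total risk lies between $1/2$ and $e$ times the risk of one representative agent, whose distortion function is the inf-convolution of the individual ones. Both constants are best possible. It follows that assigning each realized loss to a single agent is optimal up to the factor $2e$, whatever the risk attitudes, and this remains true under cumulative prospect theory. The exact problem is NP-hard for two agents sharing a two-point loss, and strongly NP-hard for many agents with inverse-S-shaped distortions. It can nevertheless be solved in polynomial time up to any fixed fraction of the maximal loss.

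## 1 Introduction

Optimal risk sharing is well understood when all agents have the same kind of attitude toward risk. Risk-averse agents can restrict attention to comonotonic allocations (Landsberger and Meilijson, 1994), and risk-seeking agents to counter-monotonic ones (Lauzier et al., 2024). Observed preferences belong to neither class: the probability weighting functions of Tversky and Kahneman (1992) are concave on one interval and convex on another. The same difficulty arises for Value-at-Risk and its mixtures. One would like to know what can be said about efficient risk sharing when no shape is imposed.

The usual tool is the inf-convolution of risk measures (Barrieu and El Karoui, 2005; Jouini et al., 2008). For distortion risk measures $\rho_{h_1},\dots,\rho_{h_n}$, it is known explicitly when the $h_i$ are all concave, when they are all convex and allocations are nonnegative (Ghossoub et al., 2024), and for Range-Value-at-Risk (Embrechts et al., 2018). In each case it equals $\rho_g$, where $g$ is the inf-convolution of the functions $h_i$. Other special families are treated by Weber (2018) and Liu et al. (2025). Lauzier et al. (2023) ask how large the class of tractable preferences is.

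Ghossoub et al. (2025) study markets with mixed attitudes and take $\rho_g$ as a benchmark. For two agents and nonnegative allocations, they show that it is exact for Bernoulli losses and for certain piecewise linear distortions. They also show that it is an upper bound for two-valued losses, and under a monotonicity assumption on the optimal split of probability. They ask whether the identity extends to general distortions and give an example in which it fails. Ghossoub et al. (2026) further show that the Pareto frontier can be nonconvex. These results leave open how the optimal value is related to $\rho_g$ in general.

Our main result answers this question. For every $n$, all distortion functions and every loss $X\ge0$, the inf-convolution over nonnegative allocations satisfies
$$
\tfrac12\,\rho_g(X)\ \le\ \mathop{\square}_{i=1}^n\rho_{h_i}(X)\ \le\ e\,\rho_g(X),
$$
and neither constant can be improved (Theorem 1). The upper bound uses only counter-monotonic allocations. This gives an approximate counter-monotonic improvement theorem that requires no risk seeking and covers heterogeneous prospect-theory agents (Theorem 2). We also show that an efficiently computable exact formula does not exist unless $\mathrm P=\mathrm{NP}$ (Theorem 3), and we give a polynomial-time approximation scheme for any number of agents (Theorem 4).

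Several ideas come from combinatorial optimization. The constant $e$ adapts randomized doubling, as used for online bidding by Chrobak et al. (2008) and for universal sequencing by Epstein et al. (2012). Rounding a fractional solution at the price of one extra item is classical; see Lenstra et al. (1990), and Carr et al. (2000) for the factor $2$ in a single covering knapsack. The main new step is to carry out this rounding at all loss levels at once, charging each layer of an allocation at most twice. It uses the parking rule of Konheim and Weiss (1966).

Section 2 sets up the problem, and Section 3 proves the universal bounds. Section 4 applies them to counter-monotonic risk sharing. Section 5 concerns computation, and Section 6 concludes. The proof of Theorem 4 is in Appendix A.

## 2 Problem formulation

Let $(\Omega,\mathcal F,\mathbb P)$ be atomless. Write $L^+$ for the nonnegative real random variables and $L^\infty$ for the bounded ones. Positive values are losses. Put $[n]=\{1,\dots,n\}$, $S_X(t)=\mathbb P(X>t)$, and
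$$\mathrm{VaR}_w(X)=\inf\{t\in\mathbb R:S_X(t)\le w\},\qquad w\in[0,1).$$
Monotonicity is meant in the weak sense.

Let $\mathcal G$ be the set of increasing functions $h:[0,1]\to[0,\infty)$ with $h(0)=0$, and let $\mathcal H=\{h\in\mathcal G:h(1)=1\}$. No continuity is assumed. For $h\in\mathcal G$ and $X\in L^+$, define
$$
\rho_h(X)=\int_0^\infty h(S_X(t))\,\mathrm dt\in[0,\infty].
$$
This functional is monotone and positively homogeneous. For $h\in\mathcal H$ it is the distortion risk measure of Yaari's (1987) dual theory. It then extends to $L^\infty$ by $\rho_h(X+c)=\rho_h(X)+c$, and $\rho_h(-X)=-\rho_{\tilde h}(X)$, where $\tilde h(y)=1-h(1-y)$.

Given $h_1,\dots,h_n\in\mathcal G$, the optimal total risk of $X\in L^+$ is
$$
R(X)=\mathop{\square}_{i=1}^n\rho_{h_i}(X)=\inf\Big\{\sum_{i=1}^n\rho_{h_i}(X_i):X_i\in L^+,\ \sum_{i=1}^nX_i=X\Big\}.
$$
Since $\mathcal G$ is a cone, this includes all weighted-sum problems used to find Pareto optima. When the $h_i$ are in $\mathcal H$ and allocations range over $L^\infty$, we write $R^\infty(X)$.

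A *scapegoat allocation* has the form $(X\mathbf 1_{A_1},\dots,X\mathbf 1_{A_n})$ for a partition $(A_1,\dots,A_n)$ of $\Omega$. It is counter-monotonic. Let $J(X)$ be the infimum of the total risk over these allocations.

The representative distortion function is
$$
g(x)=\mathop{\square}_{i=1}^nh_i(x)=\inf\Big\{\sum_{i=1}^nh_i(y_i):y_i\in[0,1],\ \sum_{i=1}^ny_i=x\Big\},\qquad x\in[0,1].
$$
By monotonicity, the constraint may be replaced by $\sum_iy_i\ge x$. In particular, $g\in\mathcal G$.

## 3 Reduction to a representative agent

**Theorem 1.** *For all $n\in\mathbb N$, $h_1,\dots,h_n\in\mathcal G$ and $X\in L^+$,*
$$
\tfrac12\,\rho_g(X)\le R(X)\le J(X)\le e\,\rho_g(X).\tag{1}
$$
*The infimum of $R(X)/\rho_g(X)$ over all markets is $1/2$, and its supremum is $e$. This remains so for distortion functions in $\mathcal H$ and losses with finitely many values.*

The first inequality says that
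$$
\rho_g\Big(\sum_{i=1}^nX_i\Big)\le2\sum_{i=1}^n\rho_{h_i}(X_i)\qquad\text{for all }X_1,\dots,X_n\in L^+.\tag{2}
$$
The union bound $S_X(t)\le\sum_iS_{X_i}(t/n)$ gives (2) with $n$ in place of $2$. The difficulty is to remove the dependence on $n$ without any convexity.

### 3.1 The lower bound

We need two lemmas. The first deals with a single loss level.

**Lemma 1.** *Let $\lambda\ge0$. For $i\in[n]$, let $\mathcal Y_i\subseteq[0,1]$ be a finite set containing $0$ on which $h_i\le\lambda$. If $x\in[0,1]$ and $x\le\sum_i\max\mathcal Y_i$, then there is $v\ge0$ such that*
$$
g(x)\le\lambda+vx-\sum_{i=1}^n\max_{y\in\mathcal Y_i}\big(vy-h_i(y)\big).
$$

*Proof.* The function $\phi(v)=vx-\sum_i\max_{y\in\mathcal Y_i}(vy-h_i(y))$ is concave and piecewise linear. Its final slope is $x-\sum_i\max\mathcal Y_i\le0$, so it has a maximizer $v$ in $[0,\infty)$.

Let $y_i^-$ and $y_i^+$ be the smallest and largest maximizers in the $i$th term. The right derivative of $\phi$ at $v$ gives $\sum_iy_i^+\ge x$. If $v>0$, the left derivative gives $\sum_iy_i^-\le x$. If $v=0$, the same holds because every $y_i^-$ is zero.

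Change $y^-$ into $y^+$ one coordinate at a time. This produces two vectors of maximizers, $y$ and $y'$, that differ in at most one coordinate and satisfy $\sum_iy_i\le x\le\sum_iy_i'$. Hence
$$
g(x)\le\sum_ih_i(y_i')\le\lambda+\sum_ih_i(y_i)=\lambda+\phi(v)-v\Big(x-\sum_iy_i\Big)\le\lambda+\phi(v).\qquad\square
$$

The second lemma replaces an assignment that depends on the state by a deterministic one.

**Lemma 2.** *Let $Y$ take values in $\{0,\dots,M\}$, let $u_1,\dots,u_N\in[M+1]$, and let $B_1,\dots,B_N$ be events. Suppose that for every $\omega$ there is an injection from $\{t:\omega\in B_t\}$ into $[Y(\omega)]$ that sends each $t$ to a number at least $u_t$. Then for any $v_1,\dots,v_N\ge0$, there are $D\subseteq[N]$ and an injection $\sigma:D\to[M]$ with $\sigma(t)\ge u_t$ such that*
$$
\sum_{t=1}^Nv_t\,\mathbb P(B_t)\le\sum_{t\in D}v_t\,\mathbb P(Y\ge\sigma(t)).
$$

*Proof.* Process the indices $t$ in decreasing order of $v_t$. Let $\sigma(t)$ be the smallest unused number in $\{u_t,\dots,M\}$, and leave $t$ out of $D$ if there is none.

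Let $E$ be an initial segment of the processing order, and put $O=\sigma(E\cap D)$. Fix $\omega$ and let $a=Y(\omega)$. Let $b$ be the largest element of $[a]\setminus O$, with $b=0$ if this set is empty. Then $b+1,\dots,a$ all belong to $O$.

Every $t\in E$ with $u_t\le b$ has $\sigma(t)<b$, because $b$ was available to $t$ and was not taken. By assumption, at most $a-b$ indices $t$ have both $u_t>b$ and $\omega\in B_t$. Therefore
$$
\#\{t\in E:\omega\in B_t\}\le\#\{u\in O:u<b\}+(a-b)=\#\{u\in O:u\le Y(\omega)\}.
$$
Taking expectations gives $\sum_{t\in E}\mathbb P(B_t)\le\sum_{t\in E\cap D}\mathbb P(Y\ge\sigma(t))$. The vector $(v_t)$ is a nonnegative combination of indicators of initial segments, so the claim follows. $\square$

*Proof of (2).* Put $X=\sum_iX_i$, and suppose first that every $X_i$ takes values in $\{0,\dots,M\}$.

Call $(i,u)\in[n]\times[M]$ a *layer*. Its probability is $p_{iu}=\mathbb P(X_i\ge u)$ and its cost is $c_{iu}=h_i(p_{iu})$. List the $N=nM$ layers in decreasing order of cost. Since $c_{iu}$ decreases in $u$, we can break ties so that the layers of each agent appear in increasing order of $u$. Let $\lambda_t$ be the cost in position $t$. Then
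$$
\sum_{u=1}^Mc_{iu}=\rho_{h_i}(X_i),\qquad\sum_{t=1}^N\lambda_t=\sum_{i=1}^n\rho_{h_i}(X_i).\tag{3}
$$
The layers of agent $i$ in positions $t$ or later are those with $u\ge u_{it}$, for some $u_{it}\in[M+1]$. On the set
$$\mathcal Y_{it}=\{0\}\cup\{p_{iu}:u_{it}\le u\le M\}$$
we have $h_i\le\lambda_t$.

Say that $(i,u)$ is *active* at $\omega$ if $X_i(\omega)\ge u$. Exactly $X(\omega)$ layers are active. Let $B_{it}$ be the event that $X\ge t$ and the $t$th active layer in the list belongs to agent $i$. That layer is in position $t$ or later, so $B_{it}\subseteq\{X_i\ge u_{it}\}$. Thus
$$
\mathbb P(X\ge t)=\sum_i\mathbb P(B_{it})\le\sum_i\max\mathcal Y_{it}.
$$
By Lemma 1, there is $v_t\ge0$ such that
$$
g(\mathbb P(X\ge t))\le\lambda_t+\sum_{i=1}^n\big(v_t\mathbb P(B_{it})-m_{it}\big),\qquad m_{it}=\max_{y\in\mathcal Y_{it}}\big(v_ty-h_i(y)\big)\ge0.\tag{4}
$$

Fix $i$. Sending each $t$ with $\omega\in B_{it}$ to the level $u$ of the $t$th active layer is an injection of the kind required in Lemma 2, with $Y=X_i$. Let $\sigma:D\to[M]$ be given by that lemma. Since $p_{i\sigma(t)}\in\mathcal Y_{it}$ and $\sigma$ is injective,
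$$
\sum_{t=1}^Nv_t\mathbb P(B_{it})\le\sum_{t\in D}v_tp_{i\sigma(t)}\le\sum_{t\in D}\big(m_{it}+c_{i\sigma(t)}\big)\le\sum_{t=1}^Nm_{it}+\rho_{h_i}(X_i).
$$
Summing (4) over $t$ and using (3), we obtain
$$
\rho_g(X)=\sum_{t=1}^Ng(\mathbb P(X\ge t))\le\sum_{t=1}^N\lambda_t+\sum_{i=1}^n\rho_{h_i}(X_i)=2\sum_{i=1}^n\rho_{h_i}(X_i).
$$

For general $X_i\in L^+$, let $X_i^m=\lfloor m\min(X_i,m)\rfloor/m$. Then $X_i^m\le X_i$ and $\sum_iX_i^m\ge\min(X,m)-n/m$. By the integer case and positive homogeneity,
$$
\int_{n/m}^mg(S_X(t))\,\mathrm dt\le\rho_g\Big(\sum_iX_i^m\Big)\le2\sum_i\rho_{h_i}(X_i).
$$
Letting $m\to\infty$ proves (2). $\square$

### 3.2 The upper bound

The inequality $R\le J$ is immediate. To bound $J$, we solve the problem defining $g$ at a sparse sequence of loss levels and merge the solutions.

*Proof that $J(X)\le e\rho_g(X)$.* Assume $\rho_g(X)<\infty$. For $\lambda>0$, let $T(\lambda)$ be the Lebesgue measure of $\{t\ge0:g(S_X(t))\ge\lambda\}$. Then $T$ is finite and decreasing, and $\int_0^\infty T(\lambda)\,\mathrm d\lambda=\rho_g(X)$.

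Fix $\Lambda>g(1)$, $\xi\in[0,1]$ and $\eta>0$. For $k\ge0$, put
$$
\lambda_k=\Lambda e^{\xi-k},\qquad t_k=T(\lambda_k)+k\eta,\qquad s_k=S_X(t_k).
$$
We have $t_0=0$, $t_k\uparrow\infty$ and $g(s_k)<\lambda_k$. Choose $y^k\in[0,1]^n$ with $\sum_iy_i^k=s_k$ and $\sum_ih_i(y_i^k)\le\lambda_k$. Let $z_i^k=\max_{l\ge k}y_i^l$. The maximum exists because $s_l\to0$.

There are vectors $a^k$ such that, componentwise,
$$
0\le a^{k+1}\le a^k\le z^k,\qquad\text{and}\qquad\sum_ia_i^k=s_k.
$$
Indeed, for a finite horizon $K$, start from $a^K=y^K$ and choose $a^k$ on the segment between $a^{k+1}$ and $z^k$. This is possible because $s_{k+1}\le s_k\le\sum_iz_i^k$. A diagonal subsequence as $K\to\infty$ gives the infinite sequence.

Split each event $\{t_k<X\le t_{k+1}\}$ into pieces of probabilities $a_i^k-a_i^{k+1}$, $i\in[n]$. Let $A_i$ be the union of the $i$th pieces, and add $\{X=0\}$ to $A_1$. Then $\mathbb P(X\mathbf 1_{A_i}>t_k)=a_i^k$. For $t\in[t_k,t_{k+1})$, it follows that
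$$
\sum_ih_i\big(\mathbb P(X\mathbf 1_{A_i}>t)\big)\le\sum_ih_i(z_i^k)\le\sum_i\sum_{l\ge k}h_i(y_i^l)\le\sum_{l\ge k}\lambda_l.
$$
Integrating over $t$ gives $J(X)\le\sum_{l\ge0}\lambda_lt_{l+1}$. Letting $\eta\downarrow0$ yields
$$J(X)\le e\sum_{l\ge1}\lambda_lT(\lambda_l).$$
Finally, average over $\xi\in[0,1]$:
$$
J(X)\le e\sum_{l\ge1}\int_{\Lambda e^{-l}}^{\Lambda e^{1-l}}T(\lambda)\,\mathrm d\lambda=e\,\rho_g(X).\qquad\square
$$

### 3.3 Optimality of the constants

The following two examples complete the proof of Theorem 1. For $c,w\in(0,1)$, let
$$h^{c,w}(y)=c\mathbf 1_{\{0<y\le w\}}+\mathbf 1_{\{y>w\}}.$$
This function belongs to $\mathcal H$, and its risk measure is $c\operatorname{ess\,sup}+(1-c)\mathrm{VaR}_w$.

**Example 1 (The constant $1/2$).** Let $n\ge2$, and let every agent use $h^{1/n,w}$ with $w=(n+1)/(n^2+1)$. Partition $\Omega$ into $C_0,\dots,C_n$, with $\mathbb P(C_0)=1/(n^2+1)$ and $\mathbb P(C_i)=n/(n^2+1)$ for $i\in[n]$.

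The allocation $X_i=\mathbf 1_{C_0\cup C_i}$ has total risk $1$. Its sum $X$ equals $n$ on $C_0$ and $1$ elsewhere. Since $(n-1)w<1$, any split of probability $1$ either involves all agents or gives one of them more than $w$. Hence $g(1)=1$. Also $g(\mathbb P(C_0))=1/n$. Therefore
$$
R(X)\le1,\qquad\rho_g(X)=2-1/n.
$$
The gain over the benchmark comes from pooling the large loss among all agents while dividing the small losses by lottery.

**Example 2 (The constant $e$).** Fix $r>1$ and $n\ge2$, and set
$$
\eta=\Big(\sum_{j=1}^nr^j\Big)^{-1},\qquad\delta=\frac\eta{2n},\qquad c_j=\delta r^j\le\frac12,\qquad w_j=\frac{2^{j-1}}{2^n-1}.
$$
Agent $j$ uses $h^{c_j,w_j}$. Let $Y$ take values in $\{0,r^{-1},\dots,r^{-n}\}$ with $\mathbb P(Y\ge r^{-j})=w_j$, and let $X=Y+\eta$. We have $g(w_j)\le c_j$. Since $\sum_jw_j=1$, we also have $g(1)\le\sum_jc_j$. Hence
$$
\rho_g(X)\le\delta\big(n(1-1/r)+2\big).
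$$
We claim that $R(X)\ge\delta ne(\log r)/r$. Take any allocation, and put $d_j=\operatorname{ess\,sup}X_j$ and $b_j=\mathrm{VaR}_{w_j}(X_j)$. If $\sum_jb_j\ge\eta$, the total risk is at least $\eta/2=\delta n$. This suffices because $e\log r\le r$.

Otherwise, the events $E_j=\{X_j>b_j\}$ cover $\Omega$. As $\mathbb P(E_j)\le w_j$, they are almost surely disjoint, and so $Y\le d_l$ on $E_l$. Since $w_j>\sum_{l<j}w_l$, each $j$ can be assigned to some $l\ge j$ with $d_l\ge r^{-j}$.

If $l$ receives $s\ge1$ indices, one of them is at most $l-s+1$. Using $e^x\ge ex$, we get
$$c_ld_l\ge\delta r^{s-1}\ge\delta se(\log r)/r.$$
Summing over $l$ proves the claim. Consequently,
$$
\frac{R(X)}{\rho_g(X)}\ge\frac{ne\log r}{n(r-1)+2r},
$$
which tends to $e$ as $n\to\infty$ and then $r\downarrow1$.

**Remark 1.** A different representative agent cannot remove the gap. Suppose that $k\in\mathcal G$ satisfies $\rho_k\le R\le C\rho_k$ on $L^+$. Testing on indicators gives $k\le g$, and hence $R\le C\rho_g$. By Example 2, no $C<e$ works in all markets.

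## 4 Applications to counter-monotonic risk sharing

Theorem 1 gives $J\le2eR$ for all risk attitudes. Comonotonic allocations have no such guarantee. For instance, two agents using $\mathrm{VaR}_{1/2}$ can share the constant loss $1$ at total risk $0$, while every comonotonic allocation has total risk $1$.

Since Theorem 1 holds for every shape of distortion, it also extends to nonlinear valuations of losses. In cumulative prospect theory, a loss $Y\ge0$ has disutility
$$
V_i(Y)=\rho_{h_i}(\varphi_i(Y)),
$$
where $\varphi_i:[0,\infty)\to[0,\infty)$ is continuous, increasing and concave, with $\varphi_i(0)=0$.

**Theorem 2.** *Let $h_1,\dots,h_n\in\mathcal G$ be left-continuous, let $\varphi_1,\dots,\varphi_n$ be as above, and let $X\in L^+$ be bounded. For every nonnegative allocation $(X_1,\dots,X_n)$ of $X$,*
$$
\inf_{(A_1,\dots,A_n)}\sum_{i=1}^nV_i(X\mathbf 1_{A_i})\le2e\sum_{i=1}^nV_i(X_i),
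$$
*where the infimum is over partitions of $\Omega$.*

*Proof.* Let $\mu_i$ be the finite measure on $[0,1)$ with $\mu_i([0,y))=h_i(y)$. For bounded $Y\ge0$,
$$
V_i(Y)=\int\varphi_i(\mathrm{VaR}_y(Y))\,\mu_i(\mathrm dy).
$$
Fix $\eta>0$ and put $q_i(y)=\mathrm{VaR}_y(X_i)+\eta$. Let $\beta_i(y)$ be the right derivative of $\varphi_i$ at $q_i(y)$, and let $\alpha_i=\varphi_i(q_i)-\beta_iq_i$. Both functions are bounded and nonnegative. By concavity, $\varphi_i(x)\le\alpha_i(y)+\beta_i(y)x$ for all $x\ge0$.

Define $k_i\in\mathcal G$ by $k_i(y)=\int_{[0,y)}\beta_i\,\mathrm d\mu_i$. Then $V_i(Y)\le\int\alpha_i\,\mathrm d\mu_i+\rho_{k_i}(Y)$. By Theorem 1 applied to $k_1,\dots,k_n$, the infimum over partitions is at most
$$
\sum_i\int\alpha_i\,\mathrm d\mu_i+2e\sum_i\rho_{k_i}(X_i)\le2e\sum_i\int(\alpha_i+\beta_iq_i)\,\mathrm d\mu_i=2e\sum_i\int\varphi_i(q_i)\,\mathrm d\mu_i.
$$
As $\eta\downarrow0$, the last expression tends to $2e\sum_iV_i(X_i)$. $\square$

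The counter-monotonic improvement theorem of Lauzier et al. (2024) loses no factor, but it benefits only risk-seeking agents and uses an independent randomization device. Theorem 2 allows arbitrary heterogeneous probability weighting and needs no such device. Some factor is unavoidable: $J\ge\rho_g$ always holds, so Example 1 rules out every constant below $2$.

## 5 Exact and approximate optima

In this section, the distortion functions belong to $\mathcal H$ and are left-continuous and piecewise linear, with jumps allowed. The loss takes finitely many values, and all data are rational.

### 5.1 Hardness of the exact problem

We use the NP-completeness of Subset Sum and the strong NP-completeness of 3-Partition (Garey and Johnson, 1979). Iancu et al. (2015) used Subset Sum for a different question, the comparison of two distortion risk measures.

**Theorem 3.** *The following hold.*

1. *Computing $R(X)$ or $R^\infty(X)$ is NP-hard for two agents and a loss with two values.*
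2. *For three agents and allocations in $L^\infty$, deciding whether $X=0$ has a Pareto-optimal allocation is coNP-hard.*
3. *When $n$ is part of the input, computing $R(X)$ is strongly NP-hard, even if every $h_i$ is continuous and inverse-S-shaped (concave, then convex).*

*Proof.* (1) A Subset Sum instance can be written as positive numbers $w_1,\dots,w_m$ with sum $1$ and a target $p\in(0,1)$, all multiples of $1/W$ for an integer $W$. Let $\kappa$ be the smallest subset sum that is at least $p$. The answer is yes exactly when $\kappa=p$.

The partial sums of the $w_j$, including $0$, form a grid that divides $[0,1]$ into cells of lengths $w_j$. Let $h_1$ round up to this grid, and let $\tilde h_2$ round down to it. For an event $A$ with $\mathbb P(A)=p$, we show that
$$
R(m+\mathbf 1_A)=R^\infty(m+\mathbf 1_A)=m+\kappa.\tag{5}
$$

For $Z\in L^\infty$, put $r(t)=\mathbb P(Z>t)$ and $s(t)=\mathbb P(Z+\mathbf 1_A>t)$. Then
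$$
\rho_{h_1}(Z+\mathbf 1_A)+\rho_{h_2}(-Z)=\int_0^1\sum_{k\in\mathbb Z}\big(h_1(s(t+k))-\tilde h_2(r(t+k))\big)\,\mathrm dt.
$$
Fix $t$. Since $r(u)\le s(u)\le r(u-1)$, the intervals $[r(t+k),s(t+k)]$ have disjoint interiors. Their lengths are $\mathbb P(A\cap\{t+k-1<Z\le t+k\})$, which sum to $p$. The $k$th summand is the length of the smallest grid interval containing the $k$th interval. The cells in these grid intervals have total length at least $p$, hence at least $\kappa$. Thus $R^\infty(\mathbf 1_A)\ge\kappa$.

Conversely, choose $I\subseteq[m]$ with $\sum_{j\in I}w_j=\kappa$. Take a partition $C_1,\dots,C_m$ with $\mathbb P(C_j)=w_j$ and $A\subseteq C:=\bigcup_{j\in I}C_j$. Put $Z=m-j$ on $C_j$. Both $Z$ and $Z+\mathbf 1_C$ decrease in $j$, so their survival functions take values in the grid. Hence
$$
\rho_{h_1}(Z+\mathbf 1_A)+\rho_{h_2}(m-Z)\le\mathbb E[Z+\mathbf 1_C]+m-\mathbb E[Z]=m+\kappa.
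$$
This allocation is nonnegative, so (5) follows.

(2) Add a third agent with $h_3=h^{1-\theta,1-p}$, where $\theta=p+1/(2W)$. Suppose $X_1+X_2+X_3=0$, and put $d=\operatorname{ess\,sup}X_3$ and $b=\mathrm{VaR}_{1-p}(X_3)$. There is $A\subseteq\{X_3\le b\}$ with $\mathbb P(A)=p$, and then $X_1+X_2\ge-d+(d-b)\mathbf 1_A$. Part (1), together with $h_1\ge\tilde h_2$ for the case $d=b$, gives
$$
\sum_{i=1}^3\rho_{h_i}(X_i)\ge-d+(d-b)\kappa+d-\theta(d-b)=(d-b)(\kappa-\theta).
$$
If the answer to Subset Sum is no, then $\kappa>\theta$, and $(0,0,0)$ is Pareto optimal.

If the answer is yes, take $X_3=-\mathbf 1_A$ and split $\mathbf 1_A$ optimally between the other two agents. The total risk is $p-\theta<0$, and scaling drives it to $-\infty$. Deterministic side payments then show that every allocation is strictly dominated.

(3) By 3-Partition, it is strongly NP-hard to decide whether positive rationals $w_1,\dots,w_n<1$ with sum $1$ can be divided into $m$ groups of sum $1/m$. Let $h_j$ interpolate linearly between
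$$
(0,0),\qquad(w_j/2,\,w_j/2),\qquad(w_j,\,w_j/2),\qquad(1,1).
$$
This function is continuous and inverse-S-shaped. Moreover, $h_j(y)\ge y/2$, with equality only at $0$ and $w_j$.

Let $X$ be uniform on $[m]$. Then $R(X)\ge\mathbb E[X]/2$. If the groups exist, equality is attained by a scapegoat allocation in which each $A_j$ has probability $w_j$ and lies in a level set of $X$.

Conversely, suppose $R(X)=\mathbb E[X]/2$. The joint laws of a minimizing sequence have a weak limit point on $[0,m]^n$. Let $(X_1,\dots,X_n)$ have this law. Its sum is uniform on $[m]$, and by continuity of the $h_j$ its total risk is $\mathbb E[X]/2$.

Thus $S_{X_j}(t)\in\{0,w_j\}$ for all $t\ge0$. This means that $X_j=d_j\mathbf 1_{A_j}$ for a constant $d_j$ and an event with $\mathbb P(A_j)\le w_j$. Since the sum is positive, the $A_j$ cover the space. They therefore form a partition with $\mathbb P(A_j)=w_j$. Grouping the indices by the value of $d_j$ solves the instance. $\square$

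Part (1) marks a sharp boundary. Ghossoub et al. (2025, Theorem 5) compute $R(\mathbf 1_A)$ for any two agents, and adding a constant to the loss already makes the problem NP-hard. Similarly, their two-agent finiteness criterion $h_1\ge\tilde h_2$ (their Theorem 2) has no efficiently checkable extension to three agents, unless $\mathrm P=\mathrm{NP}$.

### 5.2 An approximation scheme

For nonnegative allocations, the hardness disappears once a fixed error is allowed.

**Theorem 4.** *For each fixed $\varepsilon>0$, there is a polynomial-time algorithm that, given $n$, $h_1,\dots,h_n$ and the distribution of $X\in L^+$, finds the joint distribution of a nonnegative allocation of $X$ with total risk at most $R(X)+\varepsilon\|X\|_\infty$.*

The degree of the polynomial grows quickly as $\varepsilon\downarrow0$, so this is a statement about complexity and not a practical method. The proof is in Appendix A.

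## 6 Conclusion

For arbitrary distortion risk measures, the benchmark $\rho_{\square h_i}$ determines the optimal total risk up to the sharp factors $1/2$ and $e$. No assumption on the number of agents, their attitudes or the distribution of the loss is needed. Counter-monotonic allocations are always within a universal factor of optimal. The exact value is NP-hard to compute, but it can be approximated in polynomial time to any fixed additive accuracy.

We have not determined the best constants for a fixed number of agents, or the best constant in Theorem 2, which lies between $2$ and $2e$. It also remains open whether Theorem 4 holds with a relative error in place of the additive one.

## Appendix A. Proof of Theorem 4

We combine a linear program over patterns, as in Fernandez de la Vega and Lueker (1981), with enumeration of the expensive items, as in Frieze and Clarke (1984). Scale so that $0\le X\le1$, and let $\varepsilon\in(0,1)$ be rational. It suffices to achieve error $8\varepsilon$.

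Replace $h_i$ by $\lceil Mh_i\rceil/M$, where $M=\lceil n/\varepsilon\rceil$. This raises the total risk of every allocation by at most $\varepsilon$. Each $h_i$ is now a left-continuous step function. Let $\mathcal Y_i$ be the set of right endpoints of its level sets, so that $\#\mathcal Y_i\le M+1$.

For an integer $K\ge1/\varepsilon$, put $\delta=1/K$ and $\gamma_0=0$. The *levels* $\gamma_1<\dots<\gamma_L$ are the numbers $\delta(1+\varepsilon)^{j-1}$, $j\ge1$, that do not exceed $1$.

A *pattern* is a vector $\nu\in\mathbb Z_+^L$ with $\sum_j\nu_j\le K$. It records how many agents pay each level, and its total payment is $|\nu|=\sum_j\nu_j\gamma_j$. The number $C$ of patterns is at most $(K+1)^L$, and $L=O(\log K)$ for fixed $\varepsilon$. We may therefore fix $K$, depending only on $\varepsilon$, such that
$$
(1+1/\varepsilon)\,C\exp(-\varepsilon^2K/2)<\varepsilon/2.\tag{6}
$$

A *profile* of agent $i$ is a decreasing vector $\pi\in\mathcal Y_i^L$, read as the tail probabilities at the levels. Its cost is $\kappa_i(\pi)=\sum_j(\gamma_j-\gamma_{j-1})h_i(\pi_j)$. There are polynomially many profiles.

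Consider the linear program that minimizes $\sum_{i,\pi}x_{i\pi}\kappa_i(\pi)$ over nonnegative $z_\nu$, $f_{i\nu j}$ and $x_{i\pi}$, subject to the following constraints.

- **(a)** $\sum_\nu z_\nu=1$, and the distribution with mass $z_\nu$ at $|\nu|$ stochastically dominates $X-4\varepsilon$.
- **(b)** $\sum_if_{i\nu j}=\nu_jz_\nu$ for all $\nu,j$.
- **(c)** $\sum_jf_{i\nu j}\le z_\nu$ for all $i,\nu$.
- **(d)** $\sum_\pi x_{i\pi}=1$ and $\sum_{l\ge j}\sum_\nu f_{i\nu l}\le\sum_\pi x_{i\pi}\pi_j$ for all $i,j$.

**Step 1: There is a feasible point with integral $x$ and value at most $R(X)+2\varepsilon$.** Take an allocation with total risk $r\le\min(R(X)+\varepsilon,1)$. Let $\xi_1,\dots,\xi_n$ be auxiliary independent uniform numbers in $(0,1)$. Define $Y_i$ as follows:

- If $X_i\ge\delta$, round $X_i$ down to a level.
- If $\delta\xi_i<X_i<\delta$, put $Y_i=\delta$.
- Otherwise, put $Y_i=0$.

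We have $S_{Y_i}(t)=S_{X_i}(\delta\xi_i)$ for $0\le t<\delta$, and $S_{Y_i}(t)\le S_{X_i}(t)$ for $t\ge\delta$. Hence the average of $\rho_{h_i}(Y_i)$ over $\xi_i$ is at most $\rho_{h_i}(X_i)$. By Markov's inequality, $\sum_i\rho_{h_i}(Y_i)\le r+\varepsilon$ with probability at least $\varepsilon/2$.

Divide $\Omega$ into cells according to $\lfloor X/\varepsilon\rfloor$ and the pattern formed by the rounded shares $X_i\ge\delta$. These cells do not depend on $\xi$, and there are at most $(1+1/\varepsilon)C$ of them. For a cell $\tau$ of positive probability, let
$$
N_\tau=\sum_i\mathbb P(\delta\xi_i<X_i<\delta\mid\tau).
$$
As a function of $\xi$, this is a sum of independent $[0,1]$-valued variables, with mean $K\,\mathbb E[\sum_iX_i\mathbf 1_{\{X_i<\delta\}}\mid\tau]\le K$. By the Chernoff bound, it falls more than $\varepsilon K$ below its mean with probability at most $\exp(-\varepsilon^2K/2)$. By (6), we can fix $\xi$ so that this happens in no cell and the bound on the total risk holds.

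Put $n_j(\tau)=\sum_i\mathbb P(Y_i=\gamma_j\mid\tau)$, which is an integer for $j\ge2$. Then
$$
\sum_jn_j(\tau)\gamma_j\ge\mathbb E[X\mid\tau]-2\varepsilon\ge X-3\varepsilon\quad\text{on }\tau.
$$
Round $n_1(\tau)$ down and discard any shares in excess of $K$. Any $K$ shares pay at least $1$, so this gives a pattern $\nu(\tau)\le n(\tau)$ with $|\nu(\tau)|\ge X-4\varepsilon$ on $\tau$. With $0/0=0$, set
$$
z_\nu=\sum_{\tau:\,\nu(\tau)=\nu}\mathbb P(\tau),\qquad f_{i\nu j}=\sum_{\tau:\,\nu(\tau)=\nu}\frac{\nu_j}{n_j(\tau)}\,\mathbb P(\{Y_i=\gamma_j\}\cap\tau).
$$
Give agent $i$ the profile obtained by rounding each $\mathbb P(Y_i\ge\gamma_j)$ up to $\mathcal Y_i$. Its cost is $\rho_{h_i}(Y_i)$, and (a)–(d) hold.

**Step 2: Solving the program with few fractional agents.** Let $B=C(L+K)$ and $\eta=\varepsilon/(BL)$. In the solution from Step 1, at most $2/\eta$ agents have cost at least $\eta$. Enumerate all choices of these agents and their profiles, and restrict the other agents to profiles of cost below $\eta$. This gives polynomially many linear programs, and the best has value at most $R(X)+2\varepsilon$.

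In that program, fix an optimal $z$ and compute an optimal vertex in $(f,x)$. The feasible set is a product of individual polytopes, defined by (c) and (d), cut by the $CL$ equations (b). Hence all but $CL$ agents are at a vertex of their own polytope. By (b), at most $CK$ agents have equality in (c) for some $\nu$ with $z_\nu>0$.

Each remaining agent is at a vertex of the polytope defined by (d) alone, with $f_{i\nu j}=0$ whenever $z_\nu=0$. Such a vertex has integral $x_i$. Indeed, by (d), the masses $f_{i\nu j}$ arise from the distribution with tail probabilities $\sum_\pi x_{i\pi}\pi$ through a transition kernel that never raises the level. Applying the same kernel to each $\pi$ writes the point as a convex combination of feasible points with integral $x_i$. Thus at most $B$ agents have fractional $x_i$.

**Step 3: Constructing the allocation.** By (a), partition $\Omega$ into events of probabilities $z_\nu$ on which $|\nu|\ge X-4\varepsilon$. For a pattern with $z_\nu>0$, create $\nu_j$ slots at level $\gamma_j$, and give agent $i$ weight $f_{i\nu j}/(\nu_jz_\nu)$ in each of them.

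By (b) and (c), each slot has total weight $1$ and each agent has total weight at most $1$. The Birkhoff–von Neumann theorem expresses these weights, in polynomial time, as a mixture of assignments of distinct agents to all slots. Realizing these mixtures gives $Z_1,\dots,Z_n$ with values in $\{0,\gamma_1,\dots,\gamma_L\}$ such that
$$
\mathbb P(Z_i=\gamma_j)=\sum_\nu f_{i\nu j},\qquad\sum_iZ_i\ge X-4\varepsilon.
$$

If $x_i$ is integral, then by (d) $\rho_{h_i}(Z_i)$ is at most the cost of the chosen profile. If $x_i$ is fractional, each $\mathbb P(Z_i\ge\gamma_j)$ is at most $\pi_j$ for some profile $\pi$ of cost below $\eta$, so $\rho_{h_i}(Z_i)\le L\eta$. The total risk is therefore at most $R(X)+3\varepsilon$.

Add $4\varepsilon$ to $Z_1$, and then decrease the shares, keeping them nonnegative, until they sum to $X$. This costs at most $4\varepsilon$ more. Together with the initial rounding of the distortion functions, the error is at most $8\varepsilon$. $\square$
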